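\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\hX}{\hat{\mathcal X}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\sm}{\setminus}
\newcommand{\pd}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\ACat}{\mathbf{A}_\infty\mathbf{Cat}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\BAR}{Bar}

\title{A short proof that Joyce's simplicial sets of\\ $A_\infty$-categories are $\infty$-categories}
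\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joyce has written down a simplicial set whose vertices are the unital $A_\infty$-categories over a commutative ring, and whose higher simplices solve equations indexed by labelled trees. His main theorem is that it is an $\infty$-category. The proof is a long computation with trees and signs.

We give a short proof. After shifting degrees and introducing odd parameters, the signs disappear and a simplex becomes a system of cube-shaped twisted complexes of $A_\infty$-functors. A horn omits two entries of the largest cube. By the Bianchi identity, the obstruction to supplying them is a cocycle in the mapping cone of a quasi-isomorphism, and hence a coboundary.

The same method gives Joyce's $\infty$-bicategory, the filtered and weakly filtered versions of the theorem, and the non-unital variants.
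\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

$A_\infty$-algebras go back to Stasheff, and $A_\infty$-categories to Fukaya's work on Lagrangian Floer theory. In practice they are determined only up to homotopy equivalence, so they ought to be the objects of an \emph{$\infty$-category}, that is, a simplicial set in which every inner horn has a filler.

Such $\infty$-categories are usually produced by localization. Joyce \cite{Joyce} instead specifies the $N$-simplices by explicit equations, so that families of geometric choices can be mapped into them directly. The price is that the horn-filling condition has to be checked, and this occupies \cite[\S10.1--\S10.4]{Joyce}. The purpose of this paper is to check it with very little computation.

\subsection{The main theorem}

Let $R$ be a commutative ring. The simplicial set $\ACat^{\mathrm{un},\infty}_R$ is recalled in \S\ref{s31}--\S\ref{s32}. Its vertices are unital $A_\infty$-categories over $R$, its edges are unital $A_\infty$-functors, and its triangles are filled by $A_\infty$-natural isomorphisms.

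\begin{thm}[Joyce {\cite[Th.~7.13]{Joyce}}]
\label{main}
$\ACat^{\mathrm{un},\infty}_R$ is an $\infty$-category.
\end{thm}

We also prove its companions, which are stated in \S\ref{s33}:
\begin{itemize}
\item[(a)] Allowing all $A_\infty$-natural transformations gives an $\infty$-bicategory \cite[Th.~7.17]{Joyce}.
\item[(b)] Both results hold for filtered, and weakly filtered, curved $A_\infty$-categories \cite[Th.s 8.9 \& 8.10]{Joyce}.
\item[(c)] The unital, cohomologically unital and non-unital simplicial sets `of type $K$' are $\infty$-categories \cite[Th.~7.29]{Joyce}.
\end{itemize}
The versions for $A_\infty$-algebras follow by restricting to categories with one object. We take only definitions from \cite{Joyce}. In particular, we also prove that its simplicial sets are well defined. We do not treat the filtered variants of type $(K,L)$ in \cite[Th.~8.20]{Joyce}, or the applications in \cite[Ch.~9]{Joyce}.

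\subsection{Outline of the proof}

An $N$-simplex has operations $\m^I_k$ for each nonempty $I\subseteq\{0,\ldots,N\}$. Its equations involve a signed sum over forests of labelled trees. The proof has three steps.

Firstly, we shift degrees and multiply $\m^I_k$ by an odd variable for each interior point of $I$. All these operations then have degree zero, and Joyce's sign is exactly the Koszul sign of this change. This is the only calculation with trees that we need.

Secondly, the sums over trees become the entries of a triangular matrix $\tau$, indexed by the cube of subsets containing $0$ and $N$. It is given by a one-line recursion, and Joyce's equations say that its curvature $\Phi$ vanishes.

Thirdly, a horn determines all but two entries of $\tau$, and forces all but two entries of $\Phi$ to vanish. The Bianchi identity makes the remaining pair a cocycle in an acyclic complex. A primitive for it is the filler.

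\subsection{Relation to other work in the literature}

To our knowledge the only earlier proof of Theorem \ref{main} is Joyce's. Like him, we look for the missing data in the Hom complexes of a functor category, and we use the invertibility of the triangle $\{i-1,i,i+1\}$. He works with single operators rather than matrices. He therefore needs a coproduct formula for them \cite[Th.~7.6]{Joyce}, an inductive proof that they are chain maps \cite[Th.~7.10]{Joyce}, and two further families of truncated tree sums with identities of their own \cite[Prop.s 10.3, 10.4 \& 10.6]{Joyce}. Here these are replaced by Lemma \ref{bianchi} and Proposition \ref{cubes}. He notes in \cite[Rem.~6.26]{Joyce} that bar complexes would simplify some signs, but does not pursue this.

The ingredients are all familiar elsewhere. Inner horns in a homotopy coherent nerve correspond to open boxes, as in Cordier--Porter \cite{CP}; see also \cite[\S4.4]{RV}, and the cubical nerves of Rivera--Zeinalian \cite{RZ} and Le Grignou \cite{LG}. Our matrix product over a cube is dual to the cubical diagonal which Baues \cite{Baues} put on the cobar construction. Twisted complexes are due to Bondal--Kapranov \cite{BK}.

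Filling horns of Maurer--Cartan elements is the subject of Getzler \cite{Getzler} and de Kleijn--Wierstra \cite{dKW}, where the Bianchi identity also appears, and compare Faonte's nerve of an $A_\infty$-category \cite{Faonte1}. Coalgebras are used to organize higher morphisms by Lyubashenko \cite{Lyub1}, Mazuir \cite{Mazuir} and Holstein--Lazarev \cite{HL}. Faonte \cite{Faonte2} builds an $(\infty,2)$-category of $A_\infty$-categories in a different model. What is new here is the translation of Joyce's definition into these terms, and the resulting proof.

\subsection{Remarks on conventions}

We work in a fixed Grothendieck universe. Gradings are cohomological, $|\cdot|$ denotes degree or cardinality, and the Koszul rule is always in force. `Unital' means strictly unital, and we use the signs of \cite{Keller,Joyce} for $A_\infty$-categories. Juxtaposition of maps means composition. We write $[N]=\{0,\ldots,N\}$. For a nonempty $I\subseteq[N]$ we put
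\[
\pd I=\{\min I,\max I\},\quad I^\circ=I\sm\pd I,\quad I_{\le a}=I\cap[0,a],\quad I_{\ge a}=I\cap[a,N],
\]
and we abbreviate $I\sm\{a\}$ and $I\cup\{a\}$ to $I\sm a$ and $I\cup a$.

\section{Background on $A_\infty$-categories}

The material of this section is standard. We include the short proofs, in a form which will also apply to filtered $A_\infty$-categories.

\subsection{Bar constructions and convolution}

\begin{dfn}
A \emph{quiver} $\sA$ is a set of objects with graded $R$-modules $\Hom(x,y)$. Let $s$ be the shift, of degree $-1$. A \emph{word} of length $k\ge0$ from $x_0$ to $x_k$ is a tensor $sa_1\ot\cdots\ot sa_k$ with $a_i\in\Hom(x_{i-1},x_i)$ homogeneous. There is an empty word $\varnothing_x$ at each object. Write $\BAR\sA$ for the direct sum of all these tensor products, and $\pi:\BAR\sA\to s\sA$ for the projection to length one.

A map $\phi$ from $n$-fold to $k$-fold tensor products of Hom modules has a \emph{bar form} $\bar\phi$, defined by $\bar\phi\,s^{\ot n}=s^{\ot k}\phi$. This respects composition, and for $k=1$ the Koszul rule gives
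\begin{equation}
\label{shift}
\overline{\id^{\ot l}\ot\phi\ot\id^{\ot r}}=(-1)^{l|\bar\phi|+r|\phi|}\,\id^{\ot l}\ot\bar\phi\ot\id^{\ot r}.
\end{equation}

Let $f,g$ be maps from the objects of $\sA$ to those of $\sB$. A linear map $\BAR\sA\to\BAR\sB$ \emph{lies over} $(f,g)$ if it takes words from $x$ to $y$ to sums of words from $fx$ to $gy$. The \emph{convolution} of maps $\phi,\psi$ over $(f,g),(g,h)$ is
\[
(\phi*\psi)(w)=\sum_{w=w'w''}(-1)^{|\psi||w'|}\phi(w')\psi(w''),
\]
where words are multiplied by concatenation. It is associative. Its unit over $(f,f)$ is the map $\epsilon$ which sends $\varnothing_x$ to $\varnothing_{fx}$ and kills nonempty words.

Given operations $\m_k$ of degree $2-k$ on $\sA$ for $k\ge1$, put $m=\sum_k\bar\m_k$ and $b=\id*m*\id$. Then $\pi b=m$, $\epsilon b=0$, and
\begin{equation}
\label{leibniz}
(\phi*\psi)b=(-1)^{|\psi|}(\phi b)*\psi+\phi*(\psi b).
\end{equation}
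We call $\sA$ an \emph{$A_\infty$-category} if $mb=0$, or equivalently $b^2=0$. It is \emph{unital} if there are elements $\one_x\in\Hom^0(x,x)$ such that, with $e=s\one_x$, we have
\begin{equation}
\label{unit}
m(e\ot a)=a,\qquad m(a\ot e)=-(-1)^{|a|}a\qquad\text{for }a\in s\sA,
\end{equation}
and $m$ kills every other word containing an $e$. We write $\eta$ for the map which sends $\varnothing_x$ to the element $e$ at $fx$ and kills nonempty words.
\end{dfn}

We shall extend scalars to graded commutative $R$-algebras on finitely many generators of square zero. Maps are extended linearly by the Koszul rule, and degrees include those of the coefficients.

\subsection{Matrices of maps, and the Bianchi identity}

\begin{dfn}
\label{matrix}
Let $\sA,\sB$ be $A_\infty$-categories and $Q$ a finite poset. Suppose given a map $f^S$ on objects for each $S\in Q$. A \emph{$Q$-matrix} is a family of maps $\phi_{ST}:\BAR\sA\to\BAR\sB$ over $(f^S,f^T)$, for $S\ge T$. We multiply matrices by $(\phi*\psi)_{ST}=\sum_U\phi_{SU}*\psi_{UT}$, and compose them with single maps entrywise.

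Let $\tau$ be a $Q$-matrix of degree $0$ with values in $s\sB$, whose diagonal entries kill empty words. Its \emph{exponential} and \emph{curvature} are
\[
D=\sum_{k\ge0}\tau^{*k},\qquad \Phi=mD-\tau b.
\]
The sum is finite on each word. Cutting the word $\tau(w_1)\cdots\tau(w_k)$ in two shows that, for maps $\phi,\psi$ out of $\BAR\sB$,
\begin{equation}
\label{comult}
(\phi*\psi)D=(\phi D)*(\psi D),\qquad \epsilon D=\epsilon.
\end{equation}
If $\sA,\sB$ are unital, we call $\tau$ \emph{unital} if its entries kill all words containing an $e$, except that $\tau_{SS}(e)=e$. In that case
\begin{equation}
\label{Dunit}
D(w'e\,w'')=D(w')\,e\,D(w'').
\end{equation}
An \emph{$A_\infty$-functor} is the case in which $Q$ is a point and $\Phi=0$. We identify it with its exponential.
\end{dfn}

\begin{lem}
\label{bianchi}
In Definition \ref{matrix}:
\begin{itemize}
\item[\bf(a)] $bD-Db=D*\Phi*D$.
\item[\bf(b)] $m(D*\Phi*D)+\Phi b=0$. This is the \emph{Bianchi identity}.
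\item[\bf(c)] If $\tau$ is unital, then $\Phi$ kills all words containing an $e$.
\end{itemize}
\end{lem}

\begin{proof}
We have $bD=D*(mD)*D$ by \eqref{comult}, and $Db=D*(\tau b)*D$ by \eqref{leibniz}. This proves (a). Applying $m$ gives $m(D*\Phi*D)=-mDb=-\Phi b$, which is (b).

For (c), both $mD$ and $\tau b$ send $w'e\,w''$ to $\epsilon(w')\tau(w'')-(-1)^{|w'|}\tau(w')\epsilon(w'')$. For $mD$ this follows from \eqref{unit} and \eqref{Dunit}. For $\tau b$, the only contributions come from multiplying $e$ by a neighbour, and these cancel when it has two neighbours.
\end{proof}

\subsection{The $A_\infty$-category of $A_\infty$-functors}

\begin{dfn}
Let $F,G:\sA\to\sB$ be unital $A_\infty$-functors. Write $\cH(F,G)$ for the graded module of maps $\BAR\sA\to s\sB$ which lie over the object maps of $(F,G)$ and kill all words containing an $e$. For $t_i\in\cH(F^{i-1},F^i)$ put
\begin{align*}
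\n_1(t_1)&=m(F^0*t_1*F^1)-(-1)^{|t_1|}t_1b,\\
\n_p(t_1,\ldots,t_p)&=m(F^0*t_1*F^1*\cdots*t_p*F^p),\qquad p\ge2.
\end{align*}
\end{dfn}

Suppose that $\tau$ is unital and that each $D_{SS}$ is an $A_\infty$-functor. Grouping consecutive diagonal factors in $D$, we find for $S>T$ that
\begin{equation}
\label{MC}
\Phi_{ST}=\sum_{S=S_0>\cdots>S_p=T}\n_p(\tau_{S_0S_1},\ldots,\tau_{S_{p-1}S_p}).
\end{equation}
So $\Phi=0$ says that $\tau$ is a twisted complex of functors.

The following is well known; see \cite{LH,Lyub1}, and \cite{DDL,Lyub2} for filtered versions.

\begin{prop}
\label{fun}
{\bf(a)} The $\n_p$ are the bar forms of the operations of a unital $A_\infty$-category $\Fun(\sA,\sB)$, with shifted Hom modules $\cH(F,G)$ and units $\eta$.

{\bf(b)} Let $E:\sA'\to\sA$ and $H:\sB\to\sB'$ be unital $A_\infty$-functors. Then \emph{whiskering}, $t\mapsto\pi H(F*t*G)E$, is the linear term of a unital $A_\infty$-functor $\Fun(\sA,\sB)\to\Fun(\sA',\sB')$.
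\end{prop}

\begin{proof}
Take $Q$ to be a chain with elements $0,\ldots,p$, of which $0$ is the greatest. Put $\tau_{ii}=\pi F^i$ and $\tau_{i-1,i}=\lambda_it_i$, with $\lambda_i$ a formal variable of degree $-|t_i|$, and let the other entries be zero. Then $\Phi_{ij}=\n_{j-i}(\tau_{i,i+1},\ldots,\tau_{j-1,j})$ for $i<j$. So $\n_p$ takes values in $\cH$ by Lemma \ref{bianchi}(c), and the $(0,p)$ entry of the Bianchi identity is the $A_\infty$-relation.

By \eqref{comult} and Lemma \ref{bianchi}(a), the matrix $\pi HDE$ has exponential $HDE$ and curvature $\pi H(D*\Phi*D)E$. The $(0,p)$ entry of this curvature formula is the $A_\infty$-functor equation for the maps $\pi H(F^0*t_1*\cdots*t_p*F^p)E$. The assertions about units follow at once from \eqref{unit}, \eqref{Dunit} and the unitality of $H$.
\end{proof}

A \emph{natural transformation} is an $\n_1$-cocycle $t\in\cH(F,G)$ of degree $-1$. It is a \emph{natural isomorphism} if its class is invertible in the category $H^0\Fun(\sA,\sB)$. In that case $\n_2(t,-)$ and $\n_2(-,t)$ are quasi-isomorphisms, because $\n_2$ gives, up to sign, an associative unital product on cohomology. By (b), whiskering preserves natural isomorphisms.

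\section{$\infty$-categories of $A_\infty$-categories}

\subsection{Joyce's simplices}
\label{s31}

We restate \cite[Def.s 6.7, 7.1, 7.2 \& 7.7]{Joyce}, leaving the objects out of the notation.

\begin{dfn}
An \emph{$N$-system} consists of quivers $\sA^0,\ldots,\sA^N$, maps $f^{ij}$ from the objects of $\sA^i$ to those of $\sA^j$ for $i\le j$, with $f^{ii}=\id$, and the following operations. For $I=\{i_0<\cdots<i_M\}\subseteq[N]$ put $f^I=f^{i_{M-1}i_M}\cdots f^{i_0i_1}$. For each such $I$ and each $k\ge0$ we are given maps
\[
\m^I_k:\Hom_{\sA^{i_0}}(x_0,x_1)\ot\cdots\ot\Hom_{\sA^{i_0}}(x_{k-1},x_k)\longrightarrow\Hom_{\sA^{i_M}}(f^Ix_0,f^{\pd I}x_k)
\]
of degree $3-|I|-k$, with $\m^I_0=0$ when $|I|\le2$.

The system is \emph{unital} if there are elements $\one_x$ of degree $0$ such that $\m_2^{\{i\}}(\one,a)=\m_2^{\{i\}}(a,\one)=a$ and $\m_1^{\{i,j\}}(\one)=\one$, and all other $\m^I_k$ vanish when an argument is $\one$.
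\end{dfn}

\begin{dfn}
Let $M\ge1$. Consider planar rooted trees, with the root at the bottom, whose vertices $v$ carry labels $I_v\subseteq I$ with $|I_v|\ge2$. Leaves and the root are not counted as vertices. We require $\max I_v=\min I_w$ along each edge from $v$ down to $w$, where for this purpose a leaf has label $\{i_0\}$ and the root has label $\{i_M\}$. A vertex $v$ with no inputs is a \emph{bud}. It must have $|I_v|\ge3$, and it also carries a \emph{prefix} $P\subseteq I$ with $\min P=i_0$ and $\max P=\min I_v$. The prefix of a leaf is $\{i_0\}$.

For an edge $h$, follow the leftmost path from a leaf or bud down to $h$, and let $\mathrm L(h)$ be the union of its prefix and the labels along it. Follow the rightmost such path, and let $\mathrm R(h)$ be the union of its prefix and the maxima of the labels along it. A tree $Y$ is \emph{balanced} if $\mathrm R(h)=\mathrm L(h')$ whenever $h'$ is the input immediately to the right of $h$ at some vertex. Write $\mathrm L(Y),\mathrm R(Y)$ for the sets attached to the root edge.

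A \emph{forest from $S$ to $T$} is a list $Y_1,\ldots,Y_k$ of balanced trees with $\mathrm L(Y_1)=S$, $\mathrm R(Y_j)=\mathrm L(Y_{j+1})$ and $\mathrm R(Y_k)=T$. The empty list is a forest from $S$ to $S$.

Let $v$ have $p_v$ inputs, of which $q_v$ are leaves. Let $C(Y)$ be the composite along $Y$ of the operations $\m^{I_v}_{p_v}$. Here a bud with prefix $P$, lying at an object $x$ of the input, is evaluated at $f^Px$. Order the vertices of a forest by $\prec$ as they are written in $C(Y_1)\ot\cdots\ot C(Y_k)$, that is, lower before upper and left before right. Define
\[
\dd^I_{n,k}=\sum(-1)^{\sigma+\nu}\,C(Y_1)\ot\cdots\ot C(Y_k),
\]
summed over the forests from $I$ to $\pd I$ with $k$ trees and $n$ leaves, where
\begin{align*}
\sigma&=(k+1)(M+n+1)+\sum_{v\prec w}\bigl(q_v(p_w+1)+(p_v+1)(|I_w|+p_w+1)\bigr),\\
\nu&=\sum_{v\prec w}\bigl|\{(a,a')\in I_v^\circ\times I_w^\circ:a<a'\}\bigr|.
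\end{align*}
For $M=0$ define instead
\[
\dd^{\{i\}}_{n,k}=\sum_{l+1+r=k}(-1)^{l+(n-k+1)r}\,\id^{\ot l}\ot\m^{\{i\}}_{n-k+1}\ot\id^{\ot r}.
\]
\end{dfn}

\begin{dfn}
\label{simplex}
Let $\hX_N$ be the set of unital $N$-systems such that, for all $n\ge0$, all $i\in[N]$, and all $I$ with $M\ge1$,
\begin{gather}
\sum_k\m^{\{i\}}_k\,\dd^{\{i\}}_{n,k}=0,\label{eq0}\\
\sum_k\m^I_k\,\dd^{\{i_0\}}_{n,k}+(-1)^M\sum_k\m^{\{i_M\}}_k\,\dd^I_{n,k}=0.\label{eqI}
\end{gather}
The \emph{pullback} of a unital system along a nondecreasing map $\alpha:[N']\to[N]$ has quivers $\sA^{\alpha(i)}$ and object maps $f^{\alpha(i)\alpha(j)}$. If $\alpha$ is injective on $I$, its operations for $I$ are the $\m_k^{\alpha(I)}$. Otherwise they are zero, except that $\m^I_1=\id$ if $|I|=2$, and $\m^I_0=\one$ if $|I|=3$.
\end{dfn}

By \eqref{shift}, the bar form of $\sum_{n,k}\dd^{\{i\}}_{n,k}$ is $b$. So \eqref{eq0} says that each $\sA^i$ is an $A_\infty$-category, and we assume this of all systems from now on.

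\subsection{Simplices as cubes of functors}
\label{s32}

\begin{dfn}
Fix an $N$-system, which need not satisfy \eqref{eqI}. Extend scalars to the exterior algebra on generators $\theta_0,\ldots,\theta_N$ of degree $1$. For $A\subseteq[N]$ let $\theta_A$ be the product of the $\theta_a$ for $a\in A$, in increasing order. For $|I|\ge2$ put
\[
\mu^I=\theta_{I^\circ}\sum_k\bar\m^I_k.
\]
This has degree $0$, since $\bar\m^I_k$ has degree $2-|I|$.

Let $Q_{ij}$ be the poset of subsets of $[N]$ with least element $i$ and greatest element $j$. It is a cube. We define $Q_{ij}$-matrices $\tau$ from $\sA^i$ to $\sA^j$, over the maps $f^S$, by induction on $j$. If $i=j$ put $\tau=\pi$, so that $D=\id$. If $i<j$ put
\begin{equation}
\label{rec}
\tau_{ST}=\mu^{S_{\ge a}}\,D_{S_{\le a}T_{\le a}},\qquad\text{where $a$ is the second largest element of $T$.}
\end{equation}
As $S$ determines $i,j$, we use the letters $\tau,D,\Phi$ for all of these cubes. By induction, $\tau_{SS}$ kills empty words, and $\tau_{ST}$ is $\theta_{S\sm T}$ times an $R$-linear map. Note that $\tau_{I,\pd I}=\mu^I$.
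\end{dfn}

We prove the next two propositions in \S\ref{s41} and \S\ref{s42}.

\begin{prop}
\label{signs}
For $|I|\ge2$ we have $D_{I,\pd I}=\theta_{I^\circ}\sum_{n,k}\bar\dd^I_{n,k}$. Equation \eqref{eqI} holds for $I$ and all $n$ if and only if $\Phi_{I,\pd I}=0$.
\end{prop}

\begin{prop}
\label{cubes}
Let $S\supseteq T$ in $Q_{ij}$.
\begin{itemize}
\item[\bf(a)] If $a\in T$ then $D_{ST}=D_{S_{\ge a}T_{\ge a}}\,D_{S_{\le a}T_{\le a}}$.
\item[\bf(b)] If $a\in T^\circ$, and \eqref{eqI} holds for all subsets of $S_{\le a}$ and of $S_{\ge a}$, then $\Phi_{ST}=0$.
\item[\bf(c)] If the system is unital, then so is $\tau$.
\end{itemize}
\end{prop}

Thus an element of $\hX_N$ is a unital system with $\Phi=0$. Each $F^S:=D_{SS}$ is then a unital $A_\infty$-functor, the composite of the functors $F^{\{i,j\}}$ along $S$. By \eqref{MC}, $\bar\m^{\{i,j,k\}}$ is a natural transformation from $F^{\{j,k\}}F^{\{i,j\}}$ to $F^{\{i,k\}}$. By (a), the entry $\tau_{S,S\sm a}$ on an edge of a cube is $\theta_a$ times a whiskering of $\bar\m^{\{a^-,a,a^+\}}$, where $a^\pm$ are the neighbours of $a$ in $S$.

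\begin{dfn}
An element of $\hX_2$ is \emph{thin} if $\bar\m^{\{0,1,2\}}$ is a natural isomorphism. Let $\X_N\subseteq\hX_N$ consist of the simplices all of whose $2$-dimensional faces are thin. Then $\X$ is Joyce's $\ACat^{\mathrm{un},\infty}_R$. (Of the equivalent conditions in \cite[Def.~7.12]{Joyce} we have used (iv), as his proof does.)
\end{dfn}

We prove the following in \S\ref{s43}, and then Theorem \ref{main} in \S\ref{s44}.

\begin{prop}
\label{sset}
Pullback makes $\hX$ a simplicial set, whose degenerate $2$-simplices are thin. Hence $\X$ is a simplicial subset.
\end{prop}

\subsection{$\infty$-bicategories, filtrations, and other variants}
\label{s33}

The three theorems of this section are proved in \S\ref{s45}--\S\ref{s47}.

\begin{thm}
\label{bicat}
With its thin $2$-simplices, $\hX$ is an $\infty$-bicategory in the sense of \cite{Lurie,GHL}. That is:
\begin{itemize}
\item[\bf(i)] Every horn $\Lambda^2_1$ has a thin filler. For $N\ge3$ and $0<i<N$, a horn $\Lambda^N_i$ has a filler if its face $\{i-1,i,i+1\}$ is thin.
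\item[\bf(ii)] If the faces $024$, $123$, $013$, $134$, $012$ of a $4$-simplex are thin, then so are $014$ and $034$.
\item[\bf(iii)] For $N\ge3$, a horn $\Lambda^N_0$ has a filler if its edge $\{0,1\}$ is degenerate and its face $\{0,1,N\}$ is thin.
\end{itemize}
\end{thm}

\begin{dfn}[{\cite[\S5.2 \& \S8.1]{Joyce}}]
Let $\Gamma$ be a commutative monoid with a compatible lattice order. Write $\gamma\gg0$ if $\gamma>0$ and $n\gamma\to\infty$ as $n\to\infty$. We assume that such $\gamma$ exist and are closed under finite infima. We also assume that $\beta+n\gamma\to\infty$ for all $\beta\in\Gamma$ and $\gamma\gg0$. This is used tacitly in \cite{Joyce} to make the defining sums converge, and is automatic if $\Gamma$ is a group or has least element $0$.

Suppose that $R$ and all the $\Hom^d(x,y)$ have complete, separated, exhaustive decreasing filtrations $(\cF^\gamma)_{\gamma\in\Gamma}$, compatible with multiplication by $R$. Put $\cF^{\gg0}=\bigcup_{\gamma\gg0}\cF^\gamma$. Call a family of maps \emph{bounded} if, for a single $\beta$, they send $\cF^\gamma$ into $\cF^{\gamma+\beta}$ for all $\gamma$.

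In a \emph{filtered} system the units lie in $\cF^0$ and all the $\m^I_k$ preserve filtrations. For $|I|\le2$ we require only that $\m_0^I\in\cF^{\gg0}$, and we allow buds with $|I_v|=2$. A \emph{weakly filtered} system is the same, except that for $|I|\ge3$ the $\m^I_k$ need only be bounded. Correspondingly $\cH(F,G)$ consists of the filtration-preserving maps, which form a module over $\cF^0R$, or of the bounded maps. With these changes we define $\hX$, thinness and $\X$ as before.
\end{dfn}

\begin{thm}
\label{filt}
Proposition \ref{sset} and Theorems \ref{main} and \ref{bicat} hold in the filtered and weakly filtered cases.
\end{thm}

\begin{dfn}[{\cite[Def.s 7.19, 7.22, 7.27 \& 7.28]{Joyce}}]
\label{typeK}
Let $3\le K\le\infty$. An $N$-simplex of $\ACat^\infty_{R,K}$ is an unfiltered $N$-system with $f^{jk}f^{ij}=f^{ik}$, and $\m^I_0=0$ for $|I|\le K$, which in place of \eqref{eqI} satisfies
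\begin{equation}
\label{eqdot}
\sum_{j=0}^M\sum_k(-1)^j\,\m_k^{\{i_j,\ldots,i_M\}}\,\dd_{n,k}^{\{i_0,\ldots,i_j\}}=\sum_{j=1}^{M-1}(-1)^j\,\m_n^{I\sm i_j}.
\end{equation}
Pullbacks are as in Definition \ref{simplex}, but with $0$ in place of $\one$.

The unital systems form a subset $\dot{\mathbf A}_\infty\mathbf{Cat}^{\mathrm{un},\infty}_{R,K}$. The simplices whose vertices and edges are cohomologically unital form a subset $\ACat^{\mathrm{cu},\infty}_{R,K}$. Of this notion we need only that it is preserved by identities and composition.

Finally, $\ACat^{\mathrm{un},\infty}_{R,K}\subseteq\hX$ is defined by the conditions $f^{jk}f^{ij}=f^{ik}$, and $\m^I_0=\one$ for $|I|=3$, and $\m^I_0=0$ for $4\le|I|\le K$.
\end{dfn}

\begin{thm}
\label{variants}
Definition \ref{typeK} defines four $\infty$-categories.
\end{thm}

\section{Proofs of the results}

\subsection{Proof of Proposition \ref{signs}}
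\label{s41}

For a tree or forest, write $C_\mu$ for the composite formed with the even operators $\mu^{I_v}$ in place of the $\m^{I_v}$. We claim that $\tau_{ST}$ is the sum of $C_\mu(Y)$ over the balanced trees with $\mathrm L(Y)=S$ and $\mathrm R(Y)=T$. It follows that $D_{ST}$ is the sum of $C_\mu$ over the forests from $S$ to $T$.

To see this, let $a$ be the second largest element of $T$. The lowest vertex of $Y$ has label $S_{\ge a}$, and removing it leaves an arbitrary forest from $S_{\le a}$ to $T_{\le a}$. If $a=\min S$, this forest is a row of leaves. If it is empty, the vertex was a bud with prefix $S_{\le a}=T_{\le a}$. Buds with $|I_v|=2$ would contribute zero, so excluding them makes no difference. Thus the sums over trees satisfy \eqref{rec}, and the claim follows by induction. The same induction shows that the sets $I_v^\circ$ in a forest from $S$ to $T$ partition $S\sm T$.

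Now fix a forest from $I$ to $\pd I$ with $k$ trees and $n$ leaves, and write $\m_w=\m^{I_w}_{p_w}$. By the Koszul rule, $C(Y_1)\ot\cdots\ot C(Y_k)$ is the composite, written in the order $\prec$, of the maps $\id^{\ot l_w}\ot\m_w\ot\id^{\ot r_w}$, where
\[
l_w=\sum_{v\prec w}q_v,\qquad l_w+1+r_w=k+\sum_{v\prec w}(p_v-1).
\]
The first sum counts the leaves to the left of $w$, because a vertex $v$ below $w$ has $\min I_v>i_0$ and so $q_v=0$. We have $|\bar\m_w|+|\m_w|\equiv p_w+1$ modulo $2$. So by \eqref{shift}, passing to bar forms introduces a sign with exponent
\[
\sum_w\bigl(l_w|\bar\m_w|+r_w|\m_w|\bigr)\equiv(k+1)\sum_w|\m_w|+\sum_{v\prec w}\bigl(q_v(p_w+1)+(p_v+1)|\m_w|\bigr).
\]
Since $|\m_w|\equiv|I_w|+p_w+1$ and $\sum_w|\m_w|=k-n+1-M$, this is $\sigma$ modulo $2$.

If $A,A'$ are disjoint and $\phi,\phi'$ have degrees $-|A|,-|A'|$, then
\begin{equation}
\label{theta}
(\theta_A\phi)(\theta_{A'}\phi')=\theta_{A'}\theta_A\,\phi\phi'=(-1)^{|\{(a,a')\in A\times A':\,a<a'\}|}\,\theta_{A\cup A'}\,\phi\phi'.
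\end{equation}
So inserting the factors $\theta_{I_w^\circ}$ multiplies our composite by $(-1)^\nu\theta_{I^\circ}$. Hence
\[
C_\mu(Y_1,\ldots,Y_k)=(-1)^{\sigma+\nu}\,\theta_{I^\circ}\,\overline{C(Y_1)\ot\cdots\ot C(Y_k)},
\]
which proves the first assertion. Finally, $\theta_{I^\circ}$ has degree $M-1$ and $m$ is odd. So $\theta_{I^\circ}$ times the bar form of the left side of \eqref{eqI}, summed over $n$, is $\mu^Ib-mD_{I,\pd I}=-\Phi_{I,\pd I}$. \qed

\subsection{Proof of Proposition \ref{cubes}}
\label{s42}

Write $U'=U_{\le a}$ and $U''=U_{\ge a}$ for any set $U$.

For (a) we use induction on $\max S$. The case $a=\max S$ is trivial. Otherwise let $S\supseteq U\supseteq V\supseteq T$. The second largest element of $V$ is at least $a$, so \eqref{rec} and the inductive hypothesis give $\tau_{UV}=\tau_{U''V''}D_{U'V'}$. A weakly decreasing chain from $S$ to $T$ is the same as a pair of such chains, of the same length, from $S''$ to $T''$ and from $S'$ to $T'$. So \eqref{comult} gives $(\tau^{*k})_{ST}=(\tau^{*k})_{S''T''}D_{S'T'}$. Now sum over $k$.

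For (b) we use induction on $|S|$. If $S'\supseteq U\supseteq V\supseteq T'$ then $\Phi_{UV}=0$, by Proposition \ref{signs} when $V=\pd U$, and by induction otherwise. Thus $D_{S'T'}$ commutes with $b$, by Lemma \ref{bianchi}(a). So does $D_{S''T''}$, and hence so does $D_{ST}$ by (a). Therefore $\Phi_{ST}=\pi(bD_{ST}-D_{ST}b)=0$.

For (c) we use induction on $\max S$, with $a$ as in \eqref{rec}. By \eqref{Dunit}, $D_{S'T'}$ sends a word $w$ containing an $e$ to a sum of words containing an $e$. The word $e$ itself occurs only when $w=e$ and $S'=T'$. The map $\mu^{S''}$ kills all of these words, except that it fixes $e$ when $|S''|=2$. \qed

\subsection{Proof of Proposition \ref{sset}}
\label{s43}

By \eqref{unit}, an even map $\phi$ with values in $s\sB$ satisfies
\begin{equation}
\label{thetaeta}
m(\theta_a\eta*\phi)=-\theta_a\phi,\qquad m(\phi*\theta_a\eta)=\theta_a\phi.
\end{equation}

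\begin{lem}
\label{addunits}
Take a unital system, with matrices $\dot\tau,\dot D,\dot\Phi$, and a set $\cU$ of triples $J\subseteq[N]$ with $f^J=f^{\pd J}$. Form a new system by adding $\one$ to $\dot\m^J_0$ for each $J\in\cU$. Put $u_{S,S\sm a}=\theta_a\eta$ if $a$ and its neighbours in $S$ form a triple in $\cU$, and let all other entries of $u$ be zero. Then
\[
\tau=\dot\tau+u,\qquad \Phi=\dot\Phi+m(u*\dot\tau+\dot\tau*u+u*u).
\]
\end{lem}

\begin{proof}
Use induction, and write \eqref{rec} as $\tau_{ST}=\mu^JD_{S'T'}$. The terms of $D_{S'T'}-\dot D_{S'T'}$ contain a factor $u$, so their values contain an $e$. Hence $\dot\mu^J$ kills them, except that it takes $u_{S'T'}$ to $u_{ST}$ when $|J|=2$. If $J\in\cU$ there is an additional term $\theta_{J^\circ}\eta D_{S'T'}$. This is $u_{ST}$ if $S'=T'$, and zero otherwise. So $\tau=\dot\tau+u$. The formula for $\Phi$ holds because $ub=0$, and $m$ kills words containing an $e$ unless they have length two.
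\end{proof}

The formulae for pullback are plainly functorial and preserve unitality. For injective $\alpha$ they preserve \eqref{eqI}. So it is enough to verify \eqref{eqI} for the pullback of a simplex along the surjection $\alpha$ which identifies $j$ and $j+1$.

If $I$ does not contain both $j$ and $j+1$, the equation is that for $\alpha(I)$. If $I=\{j,j+1\}$, it says that the identity is an $A_\infty$-functor. So let $I\supsetneq\{j,j+1\}$.

The pullback is obtained as in Lemma \ref{addunits} from a system with $\dot\mu^J=0$ for all $J\supsetneq\{j,j+1\}$, by taking $\cU$ to be the triples containing $j$ and $j+1$. Call a pair $S\supseteq T$ \emph{split} if $S$ contains both $j$ and $j+1$, but $T$ does not. A chain joining a split pair has exactly one split step. If $(S,T)$ is split, then in \eqref{rec} either $S_{\ge a}\supsetneq\{j,j+1\}$ or $(S_{\le a},T_{\le a})$ is split. So by induction $\dot\tau$ and $\dot D$ vanish on split pairs, and in particular $\dot\Phi_{I,\pd I}=0$.

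The matrix $u$ is supported on split pairs, so $u*u=0$. By \eqref{thetaeta},
\begin{equation}
\label{degsum}
\Phi_{I,\pd I}=\sum_{a\in I^\circ}\theta_a\bigl(\dot\tau_{I,\pd I\cup a}-\dot\tau_{I\sm a,\pd I}\bigr).
\end{equation}
Here we have added the terms for which the relevant entry of $u$ is zero. They vanish, since they are entries of $\dot\tau$ on split pairs. There are two cases.
\begin{itemize}
\item[(i)] Both $j$ and $j+1$ lie in $I^\circ$. What remains of \eqref{degsum} is $-\theta_j\dot\mu^{I\sm j}-\theta_{j+1}\dot\mu^{I\sm(j+1)}$. Both terms come from $\m^{\alpha(I)}$, and they cancel as $\theta_j\theta_{I^\circ\sm j}=-\theta_{j+1}\theta_{I^\circ\sm(j+1)}$.
\item[(ii)] One of them, $a$, lies in $I^\circ$, and the other, $a'$, lies in $\pd I$. Only the summand for $a$ remains. By \eqref{rec}, $\dot\tau_{I,\pd I\cup a}$ is $\dot\mu^{I\sm a'}$ composed with an identity functor. This equals $\dot\mu^{I\sm a}$, so the summand is zero.
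\end{itemize}
Hence $\hX$ is a simplicial set. A degenerate $2$-simplex has $\bar\m^{\{0,1,2\}}=\eta$, which is a unit of the functor category, so it is thin. \qed

\subsection{Proof of Theorem \ref{main}}
\label{s44}

A horn $\Lambda^2_1$ is filled by putting $F^{\{0,2\}}=F^{\{1,2\}}F^{\{0,1\}}$ and $\bar\m^{\{0,1,2\}}=\eta$. This filler is thin.

Now let $N\ge3$ and $0<i<N$, and take a horn $\Lambda^N_i\to\hX$ whose face $\{i-1,i,i+1\}$ is thin. Put
\[
\top=[N],\qquad c=[N]\sm i,\qquad \bot=\{0,N\}.
\]
The horn gives all the data of a unital $N$-system except $\mu^\top$ and $\mu^c$, and \eqref{eqI} holds for $I\ne\top,c$. For the moment set $\mu^\top=\mu^c=0$, and consider the matrix $\tau$ on $Q_{0N}$.

If $T\ne\bot$ then $\Phi_{ST}=0$ by Proposition \ref{cubes}(b), since every subset which omits $0$ or $N$ belongs to the horn. If $T=\bot$ and $S\ne\top,c$ then $\Phi_{ST}=0$ by Proposition \ref{signs}. So the only entries of $\Phi$ which can be nonzero are
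\[
z=\Phi_{\top\bot},\qquad y=\Phi_{c\bot}.
\]
In particular each $F^S=D_{SS}$ is a unital $A_\infty$-functor. The entry $t=\tau_{\top c}$ is $\theta_i$ times a whiskering of $\bar\m^{\{i-1,i,i+1\}}$, and so is $\theta_i$ times a natural isomorphism. Consider the complex
\begin{gather*}
\mathcal C=\theta_{\top^\circ}\cH(F^\top,F^\bot)\oplus\theta_{c^\circ}\cH(F^c,F^\bot),\\
\nabla(z',y')=\bigl(\n_1(z')+\n_2(t,y'),\ \n_1(y')\bigr).
\end{gather*}
Up to signs it is the mapping cone of composition with this natural isomorphism. Hence it is acyclic.

The pair $(z,y)$ lies in $\mathcal C$ by Lemma \ref{bianchi}(c), and has degree $1$. As $D_{\top c}=F^\top*t*F^c$, the $(\top,\bot)$ and $(c,\bot)$ entries of the Bianchi identity read
\[
\n_1(z)+\n_2(t,y)=0,\qquad \n_1(y)=0.
\]
That is, $\nabla(z,y)=0$. So there is $(z',y')\in\mathcal C$ of degree $0$ with $\nabla(z',y')=-(z,y)$.

Now reset $\mu^\top=z'$ and $\mu^c=y'$. The system is still unital. By \eqref{rec}, the only entries of $\tau$ which change are $\tau_{\top\bot}$ and $\tau_{c\bot}$. The only strictly decreasing chains from $\top$ or $c$ to $\bot$ which use these entries are $\top\supset\bot$, $c\supset\bot$ and $\top\supset c\supset\bot$. So by \eqref{MC}, the pair $(\Phi_{\top\bot},\Phi_{c\bot})$ becomes $(z,y)+\nabla(z',y')=0$. We have filled the horn in $\hX$.

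It remains to show that if the horn lies in $\X$, then so does the filler. For $N\ge4$ this is clear, as the horn contains all the $2$-dimensional faces. For $N=3$, note that in any simplex, if $S\sm T=\{a,a'\}$, then \eqref{MC} gives
\[
\n_1(\tau_{ST})+\n_2(\tau_{S,S\sm a},\tau_{S\sm a,T})+\n_2(\tau_{S,S\sm a'},\tau_{S\sm a',T})=0.
\]
Since $\theta_a\theta_{a'}=-\theta_{a'}\theta_a$, this says that each square of the cube $Q_{0N}$ commutes in $H^0\Fun(\sA^0,\sA^N)$. When $N=3$ the cube is a single square. Three of its sides are whiskerings of natural isomorphisms from the horn. So the fourth side, which is $\bar\m^c$, is invertible too. \qed

\subsection{Proof of Theorem \ref{bicat}}
\label{s45}

Part (i) was proved in \S\ref{s44}.

For (ii), use the commutative cube $Q_{04}$ in $H^0\Fun(\sA^0,\sA^4)$, and name each vertex $S$ by $S^\circ$. By hypothesis the edges
\[
123\to13,\quad 13\to1,\quad 13\to3,\quad 12\to2,\quad 2\to\emptyset
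\]
are invertible. Hence the composites $123\to12\to1$ and $12\to1\to\emptyset$ are invertible. So $12\to1$ has both a left and a right inverse, and therefore $1\to\emptyset$ is invertible. The square with vertices $13,1,3,\emptyset$ then shows that $3\to\emptyset$ is invertible. These last two edges are $\bar\m^{\{0,1,4\}}$ and $\bar\m^{\{0,3,4\}}$.

For (iii), the missing data are $\mu^\top$ and $\mu^{\top\sm0}$, which we first set to zero. Put $c=\{0,1,N\}$. As $F^{\{0,1\}}=\id$, Proposition \ref{cubes}(a) gives $\tau_{\top c}=\mu^{\top\sm0}$ and $\Phi_{\top c}=\Phi_{\top\sm0,\{1,N\}}$. The only entries of $\tau$ on $Q_{0N}$ which involve the missing data are $\tau_{\top c}$ and $\tau_{\top\bot}$. All entries of $\Phi$ on $Q_{0N}$ other than $y=\Phi_{\top c}$ and $z=\Phi_{\top\bot}$ vanish, by Propositions \ref{signs} and \ref{cubes}(b). By hypothesis $t=\tau_{c\bot}$ is $\theta_1$ times a natural isomorphism. The argument of \S\ref{s44} now applies, with $\cH(F^\top,F^c)$ in place of $\cH(F^c,F^\bot)$, and $\n_2(-,t)$ in place of $\n_2(t,-)$. \qed

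\subsection{Proof of Theorem \ref{filt}}
\label{s46}

Give $\BAR\sA$ the tensor product filtration, and complete it in each degree. Bounded maps are continuous, so they extend to the completion, and identities between them can be checked on words. Composites and convolutions of bounded maps are bounded, and likewise for filtration-preserving maps. The operator $b=\id*m*\id$ now includes insertions of $\m_0$. It preserves filtrations, and still satisfies $\epsilon b=0$ and \eqref{leibniz}.

In Definition \ref{matrix} we now require that all entries of $\tau$ are bounded, and that the diagonal entries preserve filtrations and send empty words into $\cF^{\gg0}$. Evaluate a term of $\tau^{*k}$ on a word $w$ of length $n$. It has fewer than $|Q|$ off-diagonal factors. So it has at least $k-n-|Q|$ factors $\tau_{SS}(\varnothing_x)$, where $x$ is one of the finitely many objects in $w$. These factors all lie in $\cF^\gamma$ for a single $\gamma\gg0$.

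Hence the series for $D$ converges, and its terms may be regrouped freely. Also $D$ is bounded, and preserves filtrations if $\tau$ does. Each $D_{SS}$ preserves filtrations, and sends an empty word to an empty word plus an element of $\cF^{\gg0}$. So the recursion \eqref{rec} preserves our requirements on $\tau$, and the operations $\n_p$ and whiskering preserve both versions of $\cH$.

The vanishing of $\m^I_0$ for $|I|\le2$ was used in the proofs above for just two purposes. One was to make $D$ a finite sum, which we have now dealt with. The other was to discard buds with $|I_v|=2$ in \S\ref{s41}, and such buds are now allowed. Thus all the identities in \S2 and \S\ref{s41}--\S\ref{s45} remain valid.

Finally, the fillers are of the required kind. For $N=2$ we used a composite of filtered functors and a unit. For $N\ge3$ the new operations $\bar\m^I$ have $|I|\ge3$ and lie in the appropriate version of $\cH$. This is exactly the filtration condition imposed on them. \qed

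\subsection{Proof of Theorem \ref{variants}}
\label{s47}

The object maps $f^S$ now agree on each cube. So for a matrix $\phi$ we may put
\[
(\delta\phi)_{ST}=\sum_{a\in S\sm T}\theta_a\bigl(\phi_{S,T\cup a}-\phi_{S\sm a,T}\bigr).
\]
Then $\delta$ is minus the graded commutator with the scalar matrix whose $(S,S\sm a)$ entries are $\theta_a$, and this matrix has square zero. Hence $\delta$ is an odd derivation of $*$, with $\delta^2=0$, $\delta(m\phi)=-m\,\delta\phi$ and $\delta(\phi b)=(\delta\phi)b$.

Put $\Psi=\Phi+\delta\tau$. By \eqref{theta} and \S\ref{s41}, $\theta_{I^\circ}$ times the bar form of the left side minus the right side of \eqref{eqdot} is $-\Psi_{I,\pd I}$. So \eqref{eqdot} says that $\Psi_{I,\pd I}=0$.

As $\delta D=D*\delta\tau*D$, the proof of Lemma \ref{bianchi} gives
\begin{equation}
\label{bianchi2}
bD-Db+\delta D=D*\Psi*D,\qquad m(D*\Psi*D)+\Psi b+\delta\Psi=0.
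\end{equation}
The operation $D\mapsto bD-Db+\delta D$ obeys the Leibniz rule for the factorization in Proposition \ref{cubes}(a). So Proposition \ref{cubes}(b) holds, by the same proof, for \eqref{eqdot} and $\Psi$.

The pullback of a simplex along a degeneracy is now the dotted system of \S\ref{s43}. We showed there, without using units, that $\dot\Phi_{I,\pd I}$ and the right side of \eqref{degsum} vanish when $I\supsetneq\{j,j+1\}$. Their sum is $\dot\Psi_{I,\pd I}$. Hence the first three objects in Definition \ref{typeK} are simplicial sets.

For the fourth, apply Lemma \ref{addunits} with $\cU$ the set of all triples. By \eqref{thetaeta} we have $m(u*u)=0$ and $m(u*\dot\tau+\dot\tau*u)=\delta\dot\tau$, so $\Phi=\dot\Psi$. Thus adding units is an isomorphism $\dot{\mathbf A}_\infty\mathbf{Cat}^{\mathrm{un},\infty}_{R,K}\to\ACat^{\mathrm{un},\infty}_{R,K}$. It is therefore enough to fill horns in the first three.

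For $N=2$ we take the composite functor and $\mu^{\{0,1,2\}}=0$. For $N\ge3$ the horn contains every edge, so the cohomologically unital case follows from the non-unital one. The conditions $f^{jk}f^{ij}=f^{ik}$ in the horn imply the one missing when $N=3$.

Use the notation of \S\ref{s44}, and first set $\mu^\top=\mu^c=0$. As before, only $\Psi_{\top\bot}$ and $\Psi_{c\bot}$ can be nonzero. Resetting $\mu^c=y'$ changes $\Psi_{\top\bot}$ by
\[
\Theta(y')=m(F^\top*t*F^c*y'*F^\bot)-\theta_iy'.
\]
Now $t$ kills empty words, because $K\ge3$. So the first term of $\Theta(y')(w)$ involves $y'$ only on words shorter than $w$. By induction on length, $\Theta$ is a bijection from the $\theta_{c^\circ}$-multiples of $R$-linear maps to the $\theta_{\top^\circ}$-multiples.

Choose $y'$ to make $\Psi_{\top\bot}=0$. The $(\top,\bot)$ entry of the second identity in \eqref{bianchi2} then reads $\Theta(\Psi_{c\bot})=0$. So $\Psi_{c\bot}=0$ as well.

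Two conditions on $y'$ remain. If $N\le K$, all the $\m_0^I$ in the horn vanish. Then by \eqref{rec} the original $\tau$ and $\Psi_{\top\bot}$ kill empty words, and hence so does $y'$. If the horn is unital, the original $\Psi_{\top\bot}$ kills words containing an $e$, by Lemma \ref{bianchi}(c). The first term of $\Theta$ is $\n_2(t,-)$, which preserves this property, so the geometric series for $\Theta^{-1}$ does too. Hence the filler is unital. \qed

\end{document}
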